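\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\lam}{\lambda}
\newcommand{\Sk}{\mathbf{Sk}(p,d)}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bif}{Bif}
\DeclareMathOperator{\re}{Re}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\title[Higher bifurcations: a short proof]{Higher bifurcations for polynomial skew products:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astorg and Bianchi proved that the bifurcation current and the bifurcation measure have the same support in the family of polynomial skew products over a fixed base polynomial. They assumed that the Julia set of the base is not totally disconnected, and excluded power maps and Chebyshev polynomials. We give a short proof, which uses a single repelling cycle and also covers these two excluded cases. The main step is a rigidity property of stable curves inside a Misiurewicz hypersurface, which we deduce from the theorems of Harnack and Liouville.
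\end{abstract}

\maketitle

\section{Introduction}

A regular polynomial skew product of degree $d\geq 2$ is a map $(z,w)\mapsto(p(z),q(z,w))$ of $\C^2$, where $p$ and $q$ have degree $d$ and the monomial $w^d$ occurs in $q$. Once $p$ is fixed, an affine conjugacy brings such a map to the form
\[
f_\lam(z,w)=(p(z),q_\lam(z,w)),\qquad
q_\lam(z,w)=w^d+\sum_{j=0}^{d-2}\alpha_j(z)w^j,\qquad \deg\alpha_j\leq d-j,
\]
where $\lam$ is the list of the coefficients of the $\alpha_j$. This identifies the family $\Sk$ of these maps with $\C^D$, where $D=(d-1)(d+4)/2$.

Let $L(\lam)$ be the sum of the Lyapunov exponents of the measure of maximal entropy of $f_\lam$. The \emph{bifurcation current} is $T:=dd^cL$, and its support is the \emph{bifurcation locus} $\Bif$, see \cite{BBD,AB23}. The powers $T^k$, introduced in \cite{BB}, detect independent bifurcations of $k$ critical points. In the space of polynomials or rational maps of one variable their supports decrease strictly with $k$; see \cite{DF,Duj} for their description. Astorg and Bianchi \cite{AB22} discovered that for skew products these supports coincide. Our purpose is to give a short proof of their theorem, in the following form.

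\begin{teo}\label{t:main}
Let $p$ be a polynomial of degree $d\geq2$ whose Julia set is not totally disconnected. Then, in $\Sk$,
\[
\Supp T=\Supp T^2=\dots=\Supp T^D.
\]
\end{teo}

The same argument gives the geometric version of the result. Let $\Bif^k$ be the closure of the set of parameters with $k$ independent Misiurewicz relations, see Section \ref{ss:mis}.

\begin{teo}\label{t:mis}
Under the same assumption, $\Bif=\Bif^1=\Bif^2=\dots=\Bif^D$.
\end{teo}

These are Theorems 1.1 and 1.2 of \cite{AB22}, where $p$ is also required not to be conjugate to a power map or to a Chebyshev polynomial.

We keep the outline of \cite{AB22}. Misiurewicz relations are imposed one at a time, and new ones are found by iterating the postcritical curve near a repelling cycle which expands most in the vertical direction. The difficulty is to ensure that bifurcations survive each restriction. For this, Astorg and Bianchi build a vertical-like iterated function system, by means of equilibrium states and a fibred Briend--Duval argument. They then control $D$ multipliers at once through Gorbovickis' theorem \cite{Gor}, and pass to currents through the large scale condition of \cite{AGMV}.

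We use none of these tools. They are replaced by the following observation (Proposition \ref{p:rigid}). If the two multipliers of the cycle are in generic position, then the postcritical points lying over the Julia set of $p$ accumulate on the \emph{whole} fibre of the cycle. Along a stable curve of parameters, the Green function of this fibre, read in a linearizing coordinate, is therefore harmonic in the parameter. Being non-negative and plurisubharmonic, it cannot depend on the parameter at all, and then neither can the map. Thus one cycle is enough for the whole induction. The passage to currents is a rescaling in one variable (Proposition \ref{p:criterion}).

Several ideas come from earlier work. Besides the outline above, we take from \cite{AB22} the use of the theorem of Przytycki and Zdunik, and the idea of checking non-tangency at infinity in the parameter space (Lemma \ref{l:good}). Rescaling at Misiurewicz parameters goes back, in this context, to Buff and Epstein \cite{BE}, see also \cite{Gau,AGMV}. Two multipliers generating a dense subgroup of $\C^*$ were used by Gauthier, Taflin and Vigny \cite{GTV} to prove the rigidity of stable families of maps with a blender. The argument given here needs neither a blender nor a holomorphic motion of the Julia set.

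Section \ref{s:prelim} fixes the notation, and the cycle is chosen in Section \ref{s:cycle}. Sections \ref{s:criterion} and \ref{s:rigid} contain the two propositions just mentioned, which are combined in Section \ref{s:proof}.

\section{Notation and preliminaries}\label{s:prelim}

\subsection{Green functions and bifurcation currents}
Let $J_p$ be the Julia set of $p$, and $\mu_p$ its equilibrium measure, whose support is $J_p$. We write $q_{\lam,z}:=q_\lam(z,\cdot)$ and $f_\lam^n(z,w)=(p^n(z),Q^n_{\lam,z}(w))$. The Green function $G_\lam:=\lim d^{-n}\log^+\|f_\lam^n\|$ is non-negative, continuous and plurisubharmonic (psh) on $\C^D\times\C^2$. It satisfies $G_\lam\circ f_\lam=d\,G_\lam$ and, locally uniformly in $\lam$,
\begin{equation}\label{e:growth}
G_\lam(z,w)=\log^+|w|+O(1)\qquad\text{on }J_p\times\C.
\end{equation}
By Jonsson's formula \cite{Jon},
\begin{equation}\label{e:jonsson}
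L(\lam)=\mathrm{const}+\int g_z(\lam)\,d\mu_p(z),\qquad\text{where}\quad
g_z(\lam):=\sum_{q_{\lam,z}'(c)=0}G_\lam(z,c)
\end{equation}
and roots are counted with multiplicity. The function $g_z(\lam)$ is continuous in $(z,\lam)$ and psh in $\lam$.

A \emph{submanifold} is always a connected, locally closed, complex submanifold $M$ of $\C^D$. We set $T_M:=dd^c(L|_M)$ and $T_M^0:=1$. Recall from \cite{BT} that products of currents $dd^cv$, with $v$ continuous and psh, give no mass to proper analytic subsets and are continuous under locally uniform convergence of the potentials.

\begin{lemma}\label{l:fibre}
Let $M$ be a submanifold with $T_M^k=0$ for some $k\geq1$. Let $z\in J_p$, and let $c(\lam)$ be a critical point of $q_{\lam,z}$ depending holomorphically on $\lam\in M$. Then $dd^cG_\lam(z,c(\lam))\wedge T_M^{k-1}=0$.
\end{lemma}

\begin{proof}
By \eqref{e:jonsson}, the positive currents $dd^cg_z\wedge T_M^{k-1}$ have $\mu_p$-average zero. They depend continuously on $z\in J_p$, so they all vanish. Finally, $g_z(\lam)-G_\lam(z,c(\lam))$ is psh on $M$, being the sum of $G_\lam(z,\cdot)$ over the remaining critical points.
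\end{proof}

\subsection{Return maps}\label{ss:return}
Let $a\in J_p$ satisfy $p^m(a)=a$. The return map $Q_\lam:=Q^m_{\lam,a}$ is a monic centred polynomial of degree $d^m$.

\begin{lemma}\label{l:injective}
If the exact period of $a$ is larger than $d$, then $\lam\mapsto Q_\lam$ is injective.
\end{lemma}

\begin{proof}
Suppose that $R\circ q=\tilde R\circ\tilde q$, where all four polynomials are monic and centred, $q,\tilde q$ have degree $d$, and $R,\tilde R$ have degree $e\geq2$. Then
\[
(q-\tilde q)(q^{e-1}+\dots+\tilde q^{\,e-1})=q^e-\tilde q^{\,e}
\]
has degree at most $d(e-2)$, while the second factor has degree $d(e-1)$. So $q=\tilde q$ and $R=\tilde R$. By induction, $Q_\lam$ determines $q_{\lam,z}$ for every $z$ in the cycle of $a$. Since $\deg\alpha_j\leq d$, it determines $\lam$.
\end{proof}

Suppose now that $(a,r(\lam))$ is a repelling fixed point of $f_\lam^m$, depending holomorphically on $\lam$ in some open set. Its multipliers are
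\[
A:=(p^m)'(a)\qquad\text{and}\qquad B(\lam):=Q_\lam'(r(\lam)).
\]
The Poincar\'e function of $Q_\lam$ at $r(\lam)$ is the entire function $\psi_\lam$ with $\psi_\lam(0)=r(\lam)$, $\psi_\lam'(0)=1$ and $\psi_\lam(B(\lam)\zeta)=Q_\lam(\psi_\lam(\zeta))$. It depends holomorphically on $\lam$. The function
\[
u(\lam,\zeta):=G_\lam(a,\psi_\lam(\zeta))
\]
is non-negative, continuous and psh, and
\begin{equation}\label{e:homog}
u(\lam,B(\lam)\zeta)=d^m u(\lam,\zeta).
\end{equation}
For each $\lam$, the function $u(\lam,\cdot)$ is unbounded, by \eqref{e:growth}. It has a non-isolated zero at $0$, because the Julia set of $Q_\lam$ is perfect.

\subsection{Misiurewicz relations}\label{ss:mis}
Let $(a,r(\lam))$ be as above, let $p^N(z)=a$, and let $c(\lam)$ be a simple critical point of $q_{\lam,z}$, followed holomorphically on an open subset of $\C^D$. The associated \emph{Misiurewicz relation} is the equation $h=0$, where
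\begin{equation}\label{e:relation}
h(\lam):=Q^N_{\lam,z}(c(\lam))-r(\lam).
\end{equation}
We say that $k$ relations, landing on arbitrary repelling cycles, are \emph{independent} at $\lam$ if they hold at $\lam$ and their common zero set has codimension $k$ there.

A \emph{Misiurewicz hypersurface} of a submanifold $M$ is a submanifold of codimension one in $M$ which is open in $M\cap\{h=0\}$, for some $h$ as in \eqref{e:relation}. If $h|_M$ vanishes at $\lam_1$ but not identically near $\lam_1$, then each local irreducible component of $M\cap\{h=0\}$ at $\lam_1$ contains such a hypersurface.

\section{A vertical-like cycle}\label{s:cycle}

We use two known facts on polynomials of one variable.
\begin{itemize}
\item (Przytycki--Zdunik \cite[Theorem 2]{PZ}) If $J_p$ is not totally disconnected and $p$ is conjugate neither to $z^d$ nor to $\pm$ a Chebyshev polynomial, then $J_p$ contains an isolated, expanding, forward invariant compact set of Hausdorff dimension larger than $1$.
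\item (Eremenko--Levin \cite{EL}) A polynomial of degree $e\geq2$ which is not conjugate to $w^e$ has a cycle, of some period $k$, whose multiplier has modulus larger than $e^k$.
\end{itemize}

\begin{prop}\label{p:cycle}
Assume that $J_p$ is not totally disconnected, and let $\Omega\subset\C^D$ be an open set meeting $\Bif$. There are a ball $U\subset\Omega$ meeting $\Bif$, an integer $m\geq 1$, and a fixed point $(a,r(\lam))$ of $f_\lam^m$, holomorphic in $\lam\in U$, such that:
\begin{enumerate}[label={\bf (V\arabic*)}]
\item\label{V1} $a$ has exact period larger than $d$ and lies on no critical orbit of $p$;
\item\label{V2} $1<|A|<|B(\lam)|$ for all $\lam\in U$;
\item\label{V3} the critical points of $q_{\lam,a}$ are simple for all $\lam\in U$.
\end{enumerate}
\end{prop}

\begin{proof}
We claim that $p$ has infinitely many repelling cycles with $|(p^n)'|\leq d^n$, where $n$ is the period. For power maps and $\pm$ Chebyshev polynomials, equality holds for all but finitely many cycles. Otherwise, let $H$ be the set given by Przytycki and Zdunik. By Bowen's formula \cite{PU}, the pressure of $-\log|p'|$ on $H$ is positive, so the sums
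\[
\sum_{z\in H,\ p^n(z)=z}|(p^n)'(z)|^{-1}
\]
are unbounded. There are at most $d^n$ terms, each at most $1$, and the points with $|(p^n)'(z)|>d^n$ contribute at most $1$ in total. The claim follows.

Only finitely many cycles violate \ref{V1}. We can therefore fix a point $a$ of period $n$ satisfying \ref{V1} and $1<|(p^n)'(a)|\leq d^n$. Since $T$ gives no mass to proper analytic sets, there is $\lam_*\neq0$ in $\Omega\cap\Bif$ at which \ref{V3} holds. By Lemma \ref{l:injective}, the monic centred polynomial $Q^n_{\lam_*,a}$ differs from $w^{d^n}$, so it is not conjugate to it. It thus has a point $r$ of some period $k$ with multiplier of modulus larger than $d^{nk}$. Take $m=nk$, and for $U$ a small ball around $\lam_*$.
\end{proof}

Any bifurcation in $U$ produces a relation landing on this cycle. This is a variant of the usual argument based on Montel's theorem.

\begin{lemma}\label{l:create}
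Let $U$ and $(a,r(\lam))$ be as in Proposition \ref{p:cycle}, and let $M\subset U$ be a submanifold with $T_M\neq0$. There is a function $h$ as in \eqref{e:relation}, with $z$ not periodic, such that $h|_M$ vanishes at some $\lam_1\in M$ but not identically near $\lam_1$.
\end{lemma}

\begin{proof}
By \eqref{e:jonsson}, the set of $z\in J_p$ with $dd^c(g_z|_M)\neq0$ is non-empty and open in $J_p$. So it contains infinitely many iterated preimages of $a$. Fix a parameter in $M$. By \ref{V3}, for this parameter the discriminant of $q'_{\lam,z}$ vanishes for finitely many $z$ only. Hence we can choose in our set a non-periodic $z$, with $p^N(z)=a$, such that $q_{\lam,z}$ has simple critical points for $\lam$ outside a proper analytic subset of $M$. This subset has no mass for $dd^c(g_z|_M)$. So there are a ball $V\subset M$ and a simple critical point $c(\lam)$ of $q_{\lam,z}$ such that $v(\lam):=G_\lam(z,c(\lam))$ is not pluriharmonic on $V$.

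Set $h_n(\lam):=Q^{N+mn}_{\lam,z}(c(\lam))-r(\lam)$. No $h_n$ vanishes identically on $V$, since $v\not\equiv0$. Suppose that no $h_n$ has a zero in $V$. The functions $v_n:=d^{-N-mn}\log|h_n|$ are then pluriharmonic, and $\max(v_n,0)\to v$ locally uniformly by \eqref{e:growth}. In particular they are locally uniformly bounded above, and they converge on the non-empty open set $\{v>0\}$. By Harnack's theorem and the identity principle, they converge on $V$ to a pluriharmonic function $v_\infty$, and $v=\max(v_\infty,0)$. If $v_\infty(\lam)<0$, then an orbit of $Q_\lam$ converges to the repelling fixed point $r(\lam)$ without landing on it, which is impossible. So $v=v_\infty$ is pluriharmonic, a contradiction.
\end{proof}

\section{An analytic criterion, one hypersurface at a time}\label{s:criterion}

In this section the repelling cycle is arbitrary.

\begin{prop}\label{p:criterion}
Let $M$ be a submanifold of dimension $k\geq1$ and $M'$ a Misiurewicz hypersurface of $M$. If $T_{M'}^{k-1}\neq0$, then $T_M^k\neq0$.
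\end{prop}

\begin{proof}
Suppose that $T_M^k=0$. We work near an arbitrary point of $M'$, with the notation of \eqref{e:relation}. Write $Q^N_{\lam,z}(c(\lam))=\psi_\lam(\eta(\lam))$, where $\eta$ is holomorphic and vanishes exactly on $M'$. Choose coordinates $\lam=(x,y)\in V\times\D$ on $M$, with $V$ a small ball of $\C^{k-1}$, in which $\eta$ is a constant multiple of a power of $y$, say $\eta=\kappa y^\ell$ with $\kappa\neq0$. By Lemma \ref{l:fibre}, the function
\[
v(\lam):=u(\lam,\kappa y^\ell)=d^NG_\lam(z,c(\lam))
\]
satisfies $dd^cv\wedge(dd^cL)^{k-1}=0$.

Let $\theta(x)$ be a holomorphic $\ell$-th root of $B(x,0)$, and set $\rho_n(x,t):=(x,t\,\theta(x)^{-n})$. Locally uniformly on $V\times\C$, the maps $\rho_n$ converge exponentially fast to $(x,0)$, so that $(B\circ\rho_n)^n/B(x,0)^n\to1$. By \eqref{e:homog},
\[
d^{mn}\,v\circ\rho_n(x,t)\longrightarrow v_\infty(x,t):=u((x,0),\kappa t^\ell)
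\quad\text{and}\quad
L\circ\rho_n(x,t)\longrightarrow L(x,0)
\]
locally uniformly. The $\rho_n$ are changes of coordinates, so in the limit we obtain
\[
dd^cv_\infty\wedge(dd^cL(x,0))^{k-1}=0\qquad\text{on }V\times\C.
\]
Testing against products $\chi_1(x)\chi_2(t)$ shows that $v_\infty(x,\cdot)$ is harmonic on $\C$ for $T_{M'}^{k-1}$-almost every $x$. But this function is non-negative and unbounded for every $x$, so it is never harmonic. Hence $T_{M'}^{k-1}=0$ on $V$.
\end{proof}

\section{Creating further bifurcations: a rigidity argument}\label{s:rigid}

Fix $U$ and $(a,r(\lam))$ as in Proposition \ref{p:cycle}. Throughout this section, $X$ is a Misiurewicz hypersurface of $U$ given by a relation
\[
Q^N_{\lam,z_0}(c(\lam))=r(\lam),\qquad p^N(z_0)=a,\qquad z_0\text{ not periodic}.
\]
We set $z_n:=p^n(z_0)$. By \ref{V1}, $p'(z_n)\neq0$ for all $n\geq0$. So the vector
\[
\tau_\lam:=(df_\lam^N)_{(z_0,c(\lam))}(1,0)
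\]
is not vertical. It is tangent to the image under $f_\lam^N$ of the critical curve through $(z_0,c(\lam))$, because $df_\lam$ vanishes on vertical vectors at that point.

\begin{defi}
We say that $X$ is \emph{good} if $B$ is not constant on $X$ and, for every $\lam\in X$, the vector $\tau_\lam$ is not an eigenvector of $(df_\lam^m)_{(a,r(\lam))}$.
\end{defi}

\begin{lemma}\label{l:good}
Some non-empty open subset of $X$ is good.
\end{lemma}

\begin{proof}
Let $\sigma_n$ be the slope of $(df_\lam^n)_{(z_0,c(\lam))}(1,0)$. It suffices to show that neither $B$ nor $\sigma_{N+m}-\sigma_N$ is constant on $X$. Fix $\lam_1\in X$, and consider the plane of $\Sk$ given by
\[
q(z,w)=q_{\lam_1}(z,w)+s+t(z-z_0),\qquad(s,t)\in\C^2.
\]
The point $w_0:=c(\lam_1)$ is critical over $z_0$ for all $(s,t)$. Its iterates $w_{n+1}:=q(z_n,w_n)$ are polynomials in $(s,t)$. So are the slopes, which are given by
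\begin{equation}\label{e:slope}
\sigma_0=0,\qquad p'(z_n)\,\sigma_{n+1}=\partial_zq(z_n,w_n)+\sigma_n\,\partial_wq(z_n,w_n).
\end{equation}
Since $r(\lam_1)$ is a simple fixed point of $Q_{\lam_1}$, the algebraic set $Y:=\{w_{N+m}=w_N\}$ coincides near $(0,0)$ with the trace of $X$ on the plane. There, $B$ is equal to the polynomial $\prod_{n=N}^{N+m-1}\partial_wq(z_n,w_n)$.

Let $R:=|s|+|t|$ tend to infinity in $Y$. The orbit $(z_n,w_n)$ has at most $N+m$ points, and
\begin{equation}\label{e:orbit}
w_{n+1}=w_n^d+s+t(z_n-z_0)+O(1+|w_n|^{d-2}).
\end{equation}
Applying this with $|w_n|$ maximal gives $w_n=O(R^{1/d})$ for all $n$. As $w_1-s$ is constant, we get $s=O(R^{1/d})$. So $Y$ is a curve, and $|t|\sim R$. For $n\geq1$ we have $z_n\neq z_0$, and \eqref{e:orbit} gives $|w_n|\asymp R^{1/d}$. Therefore
\[
|\partial_wq(z_n,w_n)|\asymp R^{1-1/d}\quad(n\geq1),\qquad
|\partial_zq(z_n,w_n)|\sim R\quad(n\geq0).
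\]
By \eqref{e:slope}, $|\sigma_n|\asymp R^{1+(n-1)(1-1/d)}$ for $n\geq1$. Thus the two polynomials $B$ and $\sigma_{N+m}-\sigma_N$ tend to infinity along $Y$. Every irreducible component of $Y$ is unbounded, so they are non-constant on every local branch of $Y$ at $(0,0)$.
\end{proof}

Call a number $b$ with $|b|>1$ \emph{generic} if $\{b^nA^{-j}:n,j\geq0\}$ is dense in $\C^*$. Generic numbers are dense in $\{|b|>1\}$, by Baire's theorem. Indeed, given a disc $O\subset\C^*$, the set of $b$ such that some $b^nA^{-j}$ lies in $O$ is open. It is also dense, because for large $n$ the map $b\mapsto b^n$ sends any given disc of $\{|b|>1\}$ onto a set containing an annulus $\{R<|\zeta|<|A|^2R\}$ with $R$ large.

The following is the main step of the proof.

\begin{prop}\label{p:rigid}
Assume that $X$ is good, and let $\Delta\subset X$ be a submanifold of dimension one. If $B(\lam_0)$ is generic for some $\lam_0\in\Delta$, then $T_\Delta\neq0$.
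\end{prop}

\begin{proof}
Set $b:=B(\lam_0)$ and suppose that $T_\Delta=0$. We may replace $\Delta$ by a small disc around $\lam_0$.

\smallskip
\emph{Step 1: $B$ is constant, and the Green function of the fibre is harmonic in $\lam$.}
Being generic, $b$ is not a power of $A$. By \ref{V2}, there is thus no resonance between $A$ and $B(\lam)$ for $\lam\in\Delta$. Poincar\'e's linearization theorem gives maps $\Psi_\lam\colon\C^2\to\C^2$, holomorphic in $\lam$ and invertible near $0$, such that
\[
f_\lam^m(\Psi_\lam(x,y))=\Psi_\lam(Ax,B(\lam)y),\qquad\Psi_\lam(0,y)=(a,\psi_\lam(y)).
\]
The second identity expresses that the fibre over $a$ is the strong unstable manifold of $(a,r(\lam))$. For $z$ near $z_0$, let $c(\lam,z)$ be the critical point of $q_{\lam,z}$ close to $c(\lam)$, and write
\[
f_\lam^N(z,c(\lam,z))=\Psi_\lam(x_\lam(z),y_\lam(z)),\qquad x_\lam(z_0)=y_\lam(z_0)=0.
\]
Since $\tau_\lam$ is not an eigenvector, the holomorphic function $\beta(\lam):=y_\lam'(z_0)$ does not vanish on $\Delta$. Set
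\[
\tilde\psi_\lam(\zeta):=\psi_\lam(\beta(\lam)\zeta),\qquad
\tilde u(\lam,\zeta):=u(\lam,\beta(\lam)\zeta)=G_\lam(a,\tilde\psi_\lam(\zeta)).
\]

Take a point of $J_p\setminus\{a\}$ close to $a$. Pull it back $j$ times by the branch of $p^{-m}$ fixing $a$, and then by the branch of $p^{-N}$ sending $a$ to $z_0$. This gives points of $J_p$ of the form $z_0+(\kappa+o(1))A^{-j}$, with $\kappa\neq0$. Since $b$ is generic, for any given $\zeta\in\C^*$ we can thus find $\xi_i\in J_p$ and $n_i\to\infty$ such that $b^{n_i}(\xi_i-z_0)\to\zeta$. By Lemma \ref{l:fibre} with $k=1$, the non-negative functions
\[
v_i(\lam):=d^{N+mn_i}G_\lam(\xi_i,c(\lam,\xi_i))
=G_\lam\circ\Psi_\lam\big(A^{n_i}x_\lam(\xi_i),\,B(\lam)^{n_i}y_\lam(\xi_i)\big)
\]
are harmonic on $\Delta$. As $|A|<|b|$, we have $A^{n_i}x_\lam(\xi_i)\to0$, while $b^{n_i}y_\lam(\xi_i)\to\beta(\lam)\zeta$. Hence
\[
\lim_{i\to\infty}v_i(\lam)=
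\begin{cases}
\tilde u(\lam,\zeta)&\text{if }B(\lam)=b,\\
0&\text{if }|B(\lam)|<|b|.
\end{cases}
\]
Choose first $\zeta$ with $\tilde u(\lam_0,\zeta)>0$. By Harnack's inequality, the second case never occurs. So $B\equiv b$ on $\Delta$, by the open mapping theorem. Harnack's theorem now shows that $\tilde u(\cdot,\zeta)$ is harmonic for every $\zeta\in\C$.

\smallskip
\emph{Step 2: $\tilde u$ does not depend on $\lam$.}
The function $\tilde u$ is psh on $\Delta\times\C$, and $\tilde u_{\lam\bar\lam}=0$. So, in the sense of distributions,
\[
2\re(\gamma\,\tilde u_{\lam\bar\zeta})+\tilde u_{\zeta\bar\zeta}\geq0\qquad\text{for all }\gamma\in\C,
\]
which forces $\tilde u_{\lam\bar\zeta}=0$. The derivative $\partial_\lam\tilde u$, which is continuous by the Poisson formula, is therefore holomorphic on $\Delta\times\C$. It vanishes at the zeros of $\tilde u$, since these are minima. For each $\lam$, the zeros of $\tilde u(\lam,\cdot)$ accumulate at $0$. Hence $\partial_\lam\tilde u\equiv0$, and the real function $\tilde u$ depends only on $\zeta$.

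\smallskip
\emph{Step 3: $Q_\lam$ does not depend on $\lam$.}
Let $\phi_\lam$ be the B\"ottcher coordinate of $Q_\lam$. For $R$ large it is holomorphic on $\Delta\times\{|w|>R\}$, where it satisfies $|\phi_\lam(w)-w|\leq1$ and $\log|\phi_\lam(w)|=G_\lam(a,w)$. Fix $\zeta\in\C$. If $|\tilde\psi_\lam(\zeta)|>R$ for all $\lam\in\Delta$, then the holomorphic function $\lam\mapsto\phi_\lam(\tilde\psi_\lam(\zeta))$ has constant modulus by Step 2. It is thus constant, and $|\tilde\psi_\lam(\zeta)-\tilde\psi_{\lam_0}(\zeta)|\leq2$. Otherwise, Step 2 and \eqref{e:growth} bound $|\tilde\psi_\lam(\zeta)|$ for all $\lam\in\Delta$ by a constant independent of $\zeta$.

So the entire function $\tilde\psi_\lam-\tilde\psi_{\lam_0}$ is bounded, and is equal to a constant $\delta$. Since $\tilde\psi_\lam(b\zeta)=Q_\lam(\tilde\psi_\lam(\zeta))$ for all $\lam\in\Delta$, we get
\[
Q_\lam(w+\delta)=Q_{\lam_0}(w)+\delta.
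\]
Both polynomials are centred, so $\delta=0$ and $Q_\lam=Q_{\lam_0}$ for all $\lam\in\Delta$. By \ref{V1}, this contradicts Lemma \ref{l:injective}.
\end{proof}

\section{Proof of the theorems}\label{s:proof}

Let $\Omega$ be an open set meeting $\Bif$, and take $U\subset\Omega$ and $(a,r(\lam))$ as in Proposition \ref{p:cycle}.

\begin{lemma}\label{l:chain}
There are submanifolds $U=M_0\supset M_1\supset\dots\supset M_D$ such that each $M_{j+1}$ is a Misiurewicz hypersurface of $M_j$.
\end{lemma}

\begin{proof}
Lemmas \ref{l:create} and \ref{l:good} give a good hypersurface $M_1=X$ of $U$. We continue by induction, keeping $B$ non-constant on $M_j$ as long as $j<D$.

Suppose that $M_j\subset X$ has been constructed, with $1\leq j<D$. The map $B|_{M_j}$ is open. So we can choose $\lam_0\in M_j$ at which its differential is non-zero and its value $b$ is generic. Near $\lam_0$, the set $\Sigma:=M_j\cap\{B=b\}$ is a smooth hypersurface of $M_j$. Take a small disc $\Delta\subset M_j$ through $\lam_0$, contained in $\Sigma$ if $\dim M_j\geq2$. By Proposition \ref{p:rigid}, $T_\Delta\neq0$. Lemma \ref{l:create} then gives a function $h$ as in \eqref{e:relation} such that $h|_\Delta$ has an isolated zero $\lam_1$.

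Let $Z$ be a local irreducible component of $M_j\cap\{h=0\}$ at $\lam_1$, and let $M_{j+1}\subset Z$ be a Misiurewicz hypersurface of $M_j$. Suppose that $\dim M_j\geq2$ and that $B$ is constant on $M_{j+1}$. Then $B\equiv b$ on $Z$. So $Z$ coincides near $\lam_1$ with the smooth hypersurface $\Sigma$, which contains $\Delta$. This contradicts the choice of $h$, and completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The submanifold $M_D$ is a point, and $T_{M_D}^0=1$. Applying Proposition \ref{p:criterion} along the chain, we get $T_{M_j}^{D-j}\neq0$ for $j=D-1,\dots,0$. So $T^D\neq0$ on $\Omega$. As $\Omega$ is arbitrary, $\Supp T\subset\Supp T^D$. The inclusions $\Supp T^{k+1}\subset\Supp T^k$ are clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mis}]
By construction, $M_k$ has codimension $k$ and is open in the common zero set of the first $k$ relations. So $\Omega$ meets $\Bif^k$, and $\Bif\subset\Bif^k$ for $1\leq k\leq D$. Conversely, suppose that a Misiurewicz relation holds at $\lam$ but not identically near $\lam$. Then $\{\lam\}$ is a Misiurewicz hypersurface of arbitrarily small discs through $\lam$. By Proposition \ref{p:criterion}, $L$ is not harmonic on these discs, so $\lam\in\Bif$. Hence $\Bif^k\subset\Bif$.
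\end{proof}

\begin{remark}
The assumption on $J_p$ was used only to find the point $a$. Both theorems therefore hold whenever $p$ has a repelling cycle of period $n>d$, disjoint from the critical orbits, whose multiplier has modulus at most $d^n$.
\end{remark}

\end{document}
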